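\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{inftheorem}{Informal Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Quad}{\mathcal{Q}}
\newcommand{\Iso}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Exponents for Learning a Gaussian\\ under Unknown Truncation}
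\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider learning a $d$-dimensional Gaussian to total variation error $\eps$ from samples truncated to an unknown set of mass at least $\alpha$ and Gaussian surface area at most $\Gamma$. For constant $\alpha$, Kontonis, Tzamos and Zampetakis (FOCS'19) gave an algorithm for diagonal covariances with running time $d^{O(\Gamma^2/\eps^8)}$. Later work handled all covariances in time $d^{\Gamma^2\poly(1/\eps)}$ and proved a statistical query lower bound of $d^{\Omega(\eps^{-0.15})}$.

We determine the exponent. Our algorithm learns an arbitrary Gaussian, together with the truncation set, in time $d^{O(\Gamma^2/\eps^2)}$, and we prove a matching statistical query lower bound. We also determine the exponent of the sample complexity, which is smaller: as $d\to\infty$, the number of samples that is necessary and sufficient is $d^{\Theta(\Gamma^2/(\eps^2\log(1/\eps)))}$. For general $\alpha$ the two exponents are $\Gamma^2/(\alpha^6\eps^2)$ and $\Gamma^2/(\alpha^6\eps^2\log\frac1{\alpha\eps})$, the first under the condition $\eps\le\log^{-5}(e/\alpha)$.
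\end{abstract}

\section{Introduction}

Data are truncated when an observation is recorded only if it lands in a certain set $S$. Estimating a Gaussian from such data is one of the oldest problems of its kind in Statistics; see \cite{DGTZ18,KTZ19} for its history. In high dimensions, Daskalakis, Gouleakis, Tzamos and Zampetakis \cite{DGTZ18} solved it in polynomial time given a membership oracle for $S$. They also showed that it has no solution when $S$ is unknown and unrestricted.

Kontonis, Tzamos and Zampetakis \cite{KTZ19} showed that a bound $\Gamma$ on the Gaussian surface area of $S$ can replace the oracle. If $S$ has mass at least $\alpha$ and the covariance is diagonal or nearly isotropic, their algorithm reaches total variation error $\eps$ in time $d^{\poly(1/\alpha)\Gamma^2/\eps^8}$. It recovers $S$ with $\eps^{32}$ in place of $\eps^8$. Lee, Mehrotra and Zampetakis \cite{LMZ24,LMZ26a} removed the restriction on the covariance, with running time $d^{\Gamma^2\poly(1/\eps)}$ for constant $\alpha$.

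The known lower bounds are far from these. Diakonikolas, Kane, Pittas and Zarifis \cite{DKPZ24} proved that statistical query (SQ) algorithms have complexity $d^{\Omega(\eps^{-0.15})}$ when $\Gamma=O(1)$. For unrestricted estimators and constant $\eps$, \cite{KTZ19} proved a bound of $2^{\Omega(d)}$ samples when $\Gamma=O(d)$. V\'ari-Kakas and Wiedmer \cite{VW26} recently proved a bound of $d^{\Omega(k)}$ samples for polynomial threshold functions of degree $k$, whose surface area is $O(k)$. In this paper we close both the computational and the statistical gap.

\paragraph{Our Contributions.}
Throughout, $\Gamma\ge1$ and $\alpha,\eps\in(0,1/2]$. All our bounds are expressed through the quantity
\[
K=\frac{\Gamma^2}{\alpha^6\eps^2}.
\]
Our main result is an algorithm that makes no assumption on the mean or the covariance.

\begin{inftheorem}[Theorems~\ref{thm:main} and~\ref{thm:set}]
If $\eps\le\log^{-5}(e/\alpha)$, the Gaussian and the set can both be learned to error $\eps$ with $(d/\alpha)^{O(K)}$ samples and time. In particular, for constant $\alpha$, every $d\ge2$ and every $\eps$, the cost is $d^{O(\Gamma^2/\eps^2)}$.
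\end{inftheorem}

The algorithm uses only low-degree moments of the data, and its exponent is optimal in all three parameters among SQ algorithms.

\begin{inftheorem}[Theorem~\ref{thm:sq}]
Let $\eps$ be below an absolute constant and let $d\ge\poly(K)$. Every SQ algorithm for the problem makes $2^{d^{\Omega(1)}}$ queries or uses tolerance $d^{-\Omega(K)}$.
\end{inftheorem}

One might expect that $d^{\Omega(K)}$ samples are necessary for every estimator. This is false, and the discrepancy in the exponent is exactly one logarithm.

\begin{inftheorem}[Theorems~\ref{thm:samplelower} and~\ref{thm:sampleupper}]
Fix $\Gamma,\alpha$, and $\eps$ below an absolute constant. For all large $d$, the sample complexity of learning the Gaussian is $d^{\Theta(K/\log\frac{1}{\alpha\eps})}$, with absolute constants in the exponent.
\end{inftheorem}

Both lower bounds hold for diagonal covariances. For constant $\alpha$ they hold even if the covariance is known to be the identity. Table~\ref{tab} compares our exponents with earlier ones.

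\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
\textbf{Bound} & \textbf{Earlier exponent} & \textbf{This paper}\\
\hline\hline
Time, diagonal covariance & $O(\Gamma^2/\eps^8)$ \cite{KTZ19} & $O(\Gamma^2/\eps^2)$\\
Time, any covariance & $\Gamma^2\poly(1/\eps)$ \cite{LMZ24,LMZ26a} & $O(\Gamma^2/\eps^2)$\\
SQ lower bound & $\Omega(\eps^{-0.15})$ \cite{DKPZ24} & $\Omega(\Gamma^2/\eps^2)$\\
Samples, upper bound & $\Gamma^2\poly(1/\eps)$ \cite{KTZ19,LMZ24} & $O(\Gamma^2/(\eps^2\log\frac1\eps))$\\
Samples, lower bound & $\Omega(\Gamma)$ \cite{VW26} & $\Omega(\Gamma^2/(\eps^2\log\frac1\eps))$\\
\hline
\end{tabular}
\caption{The exponent of $d$ when the mass $\alpha$ is a constant.}
\label{tab}
\end{table}

\paragraph{Our techniques and relation to prior work.}
The algorithms of \cite{KTZ19,LMZ24,LMZ26a} first learn the set, or a weighted indicator of it, and then extract the parameters. We skip the first step. The density $P$ of the data lies below a multiple of the true Gaussian density and equals it on $S$. We therefore look for a quadratic $q$ with $e^q\ge P$ that is as small as possible on the data. Pointwise domination cannot be checked, so we ask only that
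\[
\E_P[p^2]\le\int p^2e^q\qquad\text{for all polynomials $p$ of degree at most $k$.}
\]
This is an eigenvalue condition, similar to the spectral tests of robust statistics \cite{DKK16}. A violated instance of it gives a linear constraint on the true parameters, so Kelley's cutting-plane method \cite{Kel60} applies.

In the analysis, the amount by which $e^q$ fails to dominate $P$ is bounded by a \emph{squared} $L^2$ approximation error. By the Hermite concentration bound of Klivans, O'Donnell and Servedio \cite{KOS08}, that error is $O(\Gamma/\sqrt k)$, with no logarithm. As in \cite{DGTZ18,KTZ19}, anti-concentration of quadratics then controls the parameters.

Our lower bounds begin with an idea from \cite{KTZ19,DKPZ24}: remove part of the space so that, on average, one Gaussian looks like another. We place the holes on the excursion set of a random polynomial, which costs little surface area. For the SQ bound we save a further logarithm by confining most of the holes to the outside of a polytope with exponentially many facets, as in \cite{Naz03,KOS08}. The sample upper bound combines hypercontractivity with a qualitative form of the regularity lemma of De and Servedio \cite{DS14}; see also Herry, Malicet and Poly \cite{HMP24}.

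\subsection{Further Related Work}

Faster algorithms exist for sets with more structure. Halfspaces and boxes can be handled in polynomial time \cite{LMZ24,LSSW26}. Sets whose boundary lies in an algebraic hypersurface of degree $k$ can be handled in time $(d/\alpha)^{O(k)}/\eps^2$ \cite{VW26}. That algorithm also avoids learning the set, by means of Stein's identity. Intersections of $m$ halfspaces can be learned from positive examples with dimension dependence $d^{O(\log(m/\eps))}$ \cite{DIKM26}. These results do not cover general sets of bounded surface area.

Such sets have $L^1$-approximating polynomials of error $\eta$ and degree $O(\Gamma^2\eta^{-2}\log(1/\eta))$ \cite{PSW26}, which can be taken to be squares \cite{LMZ26b}. The reduction of \cite{LMZ26a} uses them with $\eta=\poly(\eps)$. Finally, the hard sets of \cite{DKPZ24} have small VC dimension, a feature that we do not claim for ours.

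\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.}
The letters $c,C$ denote positive absolute constants that may change from line to line. We identify a measure with its density. The standard Gaussian in any dimension is $\varphi$, and $\Phi$ is its one-dimensional distribution function. The function $\Iso=\varphi\circ\Phi^{-1}$ is continuous on $[0,1]$. On $[0,1/2]$ it is increasing and satisfies $\Iso(u)\le Cu\sqrt{\log(1/u)}$. We write $u_-=\max(-u,0)$.

For a Gaussian $\gamma$, the norm of $L^2(\gamma)$ is $\|\cdot\|_\gamma$, and $\Pi_k$ is the orthogonal projection onto polynomials of degree at most $k$. The noise operator $T_\rho$ multiplies the normalized Hermite polynomial $H_V$ by $\rho^{|V|}$. The space of polynomials of degree at most two is $\Quad$. For $q\in\Quad$ we set $Z_q=\int e^q$ and, when this is finite, $\gamma_q=e^q/Z_q$. Running times count operations on real numbers.

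\begin{definition}[\textsc{Gaussian Surface Area}]
Let $\gamma=\N(\mu,\Sigma)$. For a bounded function $g$, let $\tilde g(z)=g(\mu+\Sigma^{1/2}z)$ and $V_\gamma(g)=\int\varphi\dd|\nabla\tilde g|$, where $|\nabla \tilde g|$ is the total variation measure. Equivalently, $V_\gamma(g)$ is the infimum of $\liminf_n\E_\varphi|\nabla g_n|$ over Lipschitz $g_n\to\tilde g$ in $L^1(\varphi)$. The surface area of a Borel set $A$ is $\Gamma_\gamma(A)=V_\gamma(\one_A)$.
\end{definition}

We use the standard properties of total variation: lower semicontinuity, the product rule, the coarea formula, and $\Gamma_\gamma(A\cap A')\le\Gamma_\gamma(A)+\Gamma_\gamma(A')$.

In \cite{KOS08,KTZ19} surface area means the lower Minkowski content. Ours is the relaxation of that quantity under convergence in measure \cite{ADG17}. It is therefore never larger, so our upper bounds hold for their definition. Moreover, a set with $\Gamma_\gamma(A)<\Gamma$ is a limit in measure of sets of Minkowski content less than $\Gamma$. Our hard instances satisfy their constraints strictly and remain hard under sufficiently small perturbations, so our lower bounds hold for their definition too.

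\begin{fact}[Hypercontractivity; see \cite{OD14}]\label{f:hyper}
In Gaussian space, $\|T_\rho f\|_{L^j}\le\|f\|_{L^2}$ for $j\ge2$ and $0\le\rho\le(j-1)^{-1/2}$. If $0\le f\le1$ and $0\le\rho\le1$, then $\langle f,T_\rho f\rangle\le(\E f)^{2/(1+\rho)}$. If $\deg p\le k$, then $\|p\|_{L^j}\le(j-1)^{k/2}\|p\|_{L^2}$ and $\|p\|_{L^2}\le e^k\|p\|_{L^1}$.
\end{fact}

\begin{fact}[\cite{CW01,Kan11}]\label{f:quad}
For a Gaussian $\gamma$, a nonzero $r\in\Quad$ and $s>0$, we have $\gamma(|r|\le s\|r\|_\gamma)\le C\sqrt s$ and $\Gamma_\gamma(\{r>0\})\le2/\sqrt{2\pi}<0.8$.
\end{fact}

The next lemma is essentially due to \cite{Pis86,Led94,KOS08}. We give the short proof in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:tail}
Let $\gamma$ be a Gaussian and $0\le g\le b$. For $t>0$ and $k\ge1$,
\[
\langle g,g-T_{e^{-t}}g\rangle_\gamma\le b\sqrt{t/\pi}\;V_\gamma(g),
\qquad
\|g-\Pi_kg\|_\gamma^2\le b\,V_\gamma(g)/\sqrt k .
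\]
\end{lemma}

\subsection{Problem formulation}

A \emph{$(\Gamma,\alpha)$-instance} consists of a nondegenerate Gaussian $\gamma^*$ on $\R^d$ and a Borel set $S$ with $\alpha^*:=\gamma^*(S)\ge\alpha$ and $\Gamma_{\gamma^*}(S)\le\Gamma$. The learner knows $\Gamma$ and $\alpha$ and receives samples from
\[
P=\one_S\,e^{q^*},\qquad q^*=\log(\gamma^*/\alpha^*)\in\Quad .
\]
It must output a Gaussian within total variation distance $\eps$ of $\gamma^*$. Surface area is measured with respect to $\gamma^*$, which makes the problem affine invariant. For affine-invariant classes such as convex sets this is the usual surface area of the class. Corollary~\ref{cor:ktz} treats the normalization of \cite{KTZ19}.

Since $P\le\gamma^*/\alpha$, Fact~\ref{f:quad} gives a constant $c_1\le1$ such that, with $\lambda=c_1\alpha^2$, every nonzero $r\in\Quad$ satisfies
\begin{equation}\label{eq:anti}
P\big(|r|\le4\lambda\|r\|_{\gamma^*}\big)<\tfrac12,
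\qquad\text{and hence}\qquad
\E_P|r|\ge2\lambda\|r\|_{\gamma^*}.
\end{equation}
We fix this $\lambda$ and put $L=\log(e/\alpha)$. Our algorithm works for the larger family of \emph{relaxed $(\Gamma,\alpha)$-instances}. In these, $\gamma^*(S)\ge\alpha$ and some $S'\subseteq S$ satisfies $\Gamma_{\gamma^*}(S')\le\Gamma$ and $\gamma^*(S\setminus S')\le(\alpha\lambda/8)^2$.

For a candidate $q\in\Quad$ we always write $\Delta=q-q^*$ and $\|\Delta\|=\|\Delta\|_{\gamma^*}$. By Fact~\ref{f:hyper}, $\|\Delta^i\|_{L^4(\gamma^*)}/i!\le(4e\|\Delta\|)^i$. Summing over $i$ and using $\gamma_q=\gamma^*e^\Delta/\E_{\gamma^*}e^\Delta$, we get
\begin{equation}\label{eq:tv}
\|e^{\pm\Delta}-1\|_{L^4(\gamma^*)}\le C\|\Delta\|
\quad\text{and}\quad
\dtv(\gamma_q,\gamma^*)\le C\|\Delta\|
\qquad\text{whenever }\|\Delta\|\le c .
\end{equation}

\section{Identifiability from Low-Degree Domination}\label{sec:ident}

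In this section we show that a candidate is accurate if it dominates the data in low degree and satisfies a first-order optimality condition.

\begin{theorem}\label{thm:ident}
Consider a relaxed $(\Gamma,\alpha)$-instance and an integer $k\ge C\,\Gamma^2L^{10}/\alpha^6$. Suppose that $q\in\Quad$ satisfies
\begin{itemize}
\item[\textup{(a)}] $Z_q\le4/\alpha$ and $\E_P\Delta\ge-3L$;
\item[\textup{(b)}] $\E_P[p^2]\le\int p^2e^q$ for all polynomials $p$ of degree at most $k$;
\item[\textup{(c)}] $\E_P\Delta+\lambda\,\E_{\gamma_q}\Delta\le k^{-1/2}$.
\end{itemize}
Then $\|\Delta\|\le C\,\Gamma/(\alpha^3\sqrt k)$.
\end{theorem}

The statement is affine invariant, so in this section we take $\gamma^*=\varphi$ and $\gamma_q=\N(\mu,\mathrm{diag}(v_1,\dots,v_d))$. Let $\kappa=\max_iv_i$. The first lemma is the heart of the argument. It says that $q$ cannot lie much below $q^*$ on the data.

\begin{lemma}\label{lem:slices}
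Under \textup{(b)}, every integer $t\ge1$ satisfies
\[
\E_P\big[\Delta_-\one_{S'}\one_{\{\Delta_-\le t\}}\big]\le\frac{C\,t^2\sqrt\kappa\;\Gamma}{\alpha\sqrt k}.
\]
\end{lemma}

\begin{proof}
For an integer $s\ge0$ let $A=S'\cap\{s<-\Delta\le s+1\}$ and $g=e^{-\Delta}\one_A$. Then $0\le g\le e^{s+1}$ and $g\,e^q=\one_AP$. Let $p=\Pi_kg$, with the projection taken in $L^2(\gamma_q)$. By orthogonality, Cauchy--Schwarz and (b),
\[
\int p^2e^q=\int gp\,e^q=\E_P[p\one_A]\le\Big(P(A)\int p^2e^q\Big)^{1/2}.
\]
So $\int p^2e^q\le P(A)$, and
\begin{equation}\label{eq:slice}
\int(g-p)^2e^q=\int g^2e^q-\int p^2e^q\ge\E_P\big[(e^{-\Delta}-1)\one_A\big]\ge\frac{e^s}{s+2}\,\E_P[\Delta_-\one_A].
\end{equation}
The last step uses $e^u-1\ge e^s(1-e^{-u})\ge e^su/(1+u)$ for $u\ge s$.

We now bound the left side from above. The product rule gives
\[
Z_qV_{\gamma_q}(g)\le\sqrt\kappa\int e^q\dd|\nabla g|
\le\frac{\sqrt\kappa}{\alpha^*}\Big(\Gamma_{\gamma^*}(A)+\int_A|\nabla\Delta|\dd\gamma^*\Big).
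\]
Here the factor $e^{-\Delta}$ in $g$ turns $e^q$ into $e^{q^*}$, so the change of measure costs nothing. Fact~\ref{f:quad} gives $\Gamma_{\gamma^*}(A)\le\Gamma+2$. With the coarea formula it also bounds the last integral by $\int_s^{s+1}\Gamma_{\gamma^*}(\{-\Delta>u\})\dd u\le1$. By Lemma~\ref{lem:tail}, the left side of \eqref{eq:slice} is thus at most $4e^{s+1}\sqrt\kappa\,\Gamma/(\alpha\sqrt k)$. Multiply by $(s+2)e^{-s}$ and sum over $s=0,\dots,t-1$.
\end{proof}

The second lemma controls the large values of $\Delta$, without assuming that $\gamma_q$ is close to $\gamma^*$.

\begin{lemma}\label{lem:moments}
Under \textup{(a)} and \textup{(b)}, every even $j$ with $3L\le j\le k$ satisfies
$\|\Delta\|_{L^j(P)}\le\min(C_2j^2,\;ej\|\Delta\|)$, where $C_2$ is an absolute constant.
\end{lemma}

\begin{proof}
Taking $p=1$ in (b) shows $Z_q\ge1$. For $r\in\Quad$ we have $\E_Pr^j\le\E_{\gamma^*}r^j/\alpha$, and (b) with $p=r^{j/2}$ gives $\E_Pr^j\le Z_q\E_{\gamma_q}r^j$. Since $4/\alpha\le e^j$, Fact~\ref{f:hyper} yields
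\begin{equation}\label{eq:both}
\|r\|_{L^j(P)}\le ej\min\big(\|r\|_{\gamma^*},\|r\|_{\gamma_q}\big).
\end{equation}
This proves the second bound.

For the first, write $\Delta=\log(Z_q\alpha^*)+\Delta_1+\Delta_2$. Here $\Delta_1$ is the logarithm of the ratio of the marginals of $\gamma_q$ and $\gamma^*$ on the coordinates with $v_i\le1$, and $\Delta_2$ is the same for the other coordinates. Note that $|\log(Z_q\alpha^*)|\le j$.

Under $\gamma_q$, a coordinate with $v_i\le1$ contributes to $\Delta_1$ a term with mean $\frac12(\mu_i^2+v_i-1-\log v_i)$ and variance $\mu_i^2v_i+\frac12(1-v_i)^2$. This variance is at most twice the mean. So $D_1:=\E_{\gamma_q}\Delta_1$ satisfies $\Var_{\gamma_q}\Delta_1\le2D_1$. Exchanging the two Gaussians, $D_2:=-\E_{\gamma^*}\Delta_2$ satisfies $\Var_{\gamma^*}\Delta_2\le2D_2$. By \eqref{eq:both},
\[
\|\Delta_1-D_1\|_{L^j(P)}\le ej\sqrt{2D_1},\qquad\|\Delta_2+D_2\|_{L^j(P)}\le ej\sqrt{2D_2}.
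\]
It remains to show that $D_1,D_2\le Cj^2$. By Jensen's inequality, $\E_P\Delta_1\le\log\E_Pe^{\Delta_1}\le\log(1/\alpha)\le j$. Hence $D_1-ej\sqrt{2D_1}\le j$, and $D_1\le Cj^2$. Next, (a) gives $\E_P\Delta_2\ge-3L-2j\ge-3j$. Hence $D_2-ej\sqrt{2D_2}\le3j$, and $D_2\le Cj^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Let $D=\KL(\gamma_q\|\gamma^*)$. Then $D\ge\frac12(\kappa-1-\log\kappa)\ge\kappa/4-1/2$, so $\sqrt\kappa\le2+D$. Also
\[
\E_{\gamma_q}\Delta=\E_{\gamma^*}\Delta+D+\KL(\gamma^*\|\gamma_q)\ge D-\|\Delta\|,
\]
and \eqref{eq:anti} gives $\E_P\Delta\ge2\lambda\|\Delta\|-2\E_P\Delta_-$. So (c) implies
\[
\lambda(\|\Delta\|+D)\le k^{-1/2}+2\,\E_P\Delta_- .
\]
By Cauchy--Schwarz, $\E_P[|\Delta|\one_{S\setminus S'}]\le\lambda\|\Delta\|/8$. With Lemma~\ref{lem:slices} we obtain, for an absolute constant $C_3$ and every integer $t\ge1$,
\begin{equation}\label{eq:master}
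\lambda\big(\tfrac34\|\Delta\|+D\big)\le\frac{C_3t^2\,\Gamma}{\alpha\sqrt k}\,(1+D)+2\,\E_P\big[|\Delta|\one_{\{|\Delta|>t\}}\big].
\end{equation}
We apply this twice.

First take $t=\lceil eC_2j^2\rceil$, where $j=\Theta(L)$ is even and so large that $j\ge3L$ and $te^{-j}\le\lambda/(100j)$. By Lemma~\ref{lem:moments}, the last expectation in \eqref{eq:master} is at most $t^{1-j}\E_P\Delta^j\le te^{-j}$. The hypothesis on $k$ ensures that $C_3t^2\Gamma/(\alpha\sqrt k)\le\lambda/(100j)$. It follows that $\|\Delta\|+D\le1/(25j)$.

Now take $t=1$ and keep the same $j$. Since $ej\|\Delta\|\le1/e$, the last expectation is at most
\[
\E_P\Delta^j\le(ej\|\Delta\|)^j\le e^2je^{-j}\|\Delta\|\le\lambda\|\Delta\|/8 .
\]
Thus \eqref{eq:master} gives $\lambda\|\Delta\|/2\le2C_3\Gamma/(\alpha\sqrt k)$, which is the claim.
\end{proof}

\section{Estimation Algorithm with the Optimal Exponent}\label{sec:alg}

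The algorithm has three stages.

\paragraph{First Stage} We put the data in isotropic position and estimate their moments up to degree $2k+2$. This confines $q^*$ to an explicit convex body, on which condition (a) holds.

\paragraph{Second Stage} We minimize a convex function over the body and test condition (b) at the minimizer. If the test fails, we cut the body and repeat. If it succeeds, optimality gives condition (c).

\paragraph{Third Stage} To recover the set, we threshold a low-degree expansion of $P/e^q$.

\paragraph{The guarantees of the algorithm} The first two stages prove our main theorem.

\begin{theorem}\label{thm:main}
Let $k=\lceil C\,\Gamma^2\alpha^{-6}(\eps^{-2}+L^{10})\rceil$. On every relaxed $(\Gamma,\alpha)$-instance, Algorithm~\ref{alg} uses $(d/\alpha)^{O(k)}$ samples and time. With probability at least $99\%$ it returns $q$ such that $\|\Delta\|\le\eps$ and $\dtv(\gamma_q,\gamma^*)\le\eps$.
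\end{theorem}

In particular, $\eps^8$ can be replaced by $\eps^2$ in \cite[Theorem 2]{KTZ19} under the hypotheses of that theorem.

\begin{corollary}\label{cor:ktz}
Let $\gamma^*=\N(\mu,\Sigma)$ with $\frac{15}{16}I\preceq\Sigma\preceq\frac{16}{15}I$ and $|\mu|^2+\|\Sigma-I\|_F^2=O(\log\frac1\alpha)$. Suppose that $\gamma^*(S)\ge\alpha$ and $\Gamma_\varphi(S)\le\Gamma$. Then $\gamma^*$ can be learned to error $\eps$ with $d^{\poly(1/\alpha)\Gamma^2/\eps^2}$ samples and time, for $d\ge2$.
\end{corollary}

\begin{proof}
We have $\int(\gamma^*)^2/\varphi\le\poly(1/\alpha)$ by \cite[Lemma 4]{KTZ19}. By Markov's inequality there is $M=\poly(1/\alpha)$ such that $S'=S\cap\{\gamma^*\le M\varphi\}$ satisfies $\gamma^*(S\setminus S')\le(\alpha\lambda/8)^2$. Fact~\ref{f:quad} gives $\Gamma_\varphi(S')\le\Gamma+1$. Since $\gamma^*\le M\varphi$ on the closure of $S'$, we get $\Gamma_{\gamma^*}(S')\le CM\Gamma$. Now apply Theorem~\ref{thm:main}.
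\end{proof}

\subsection{Preconditioning and Moment Estimation}

Put $\xi=1/(10\sqrt k)$ and $\zeta=(\alpha/(dk))^{C}$ for a large constant $C$. The two lemmas below are routine and are proved in Appendix~\ref{app:alg}. The quantities $R$ and $R_k$ in them are explicit, at least $1$, and independent of $\zeta$.

\begin{lemma}\label{lem:precond}
From $\poly(dk/\alpha)$ samples we can find, with probability $0.999$, affine coordinates in which $|\E_Pr-\E_\varphi r|\le\zeta\|r\|_\varphi$ for all $r\in\Quad$. In these coordinates the set
\[
\Dom=\{q\in\Quad:\ Z_q\le2/\alpha,\ \ \E_\varphi q\ge\E_\varphi\log\varphi-1\}
\]
is compact and convex, and the following hold for some $R=(d/\alpha)^{O(1)}$.
\begin{itemize}
\item[\textup{(i)}] Every $q\in\Dom$ has $Z_q\ge1/e$ and $\|q\|_\varphi\le R$. The mean, covariance and inverse covariance of $\gamma_q$ have norm at most $R$, and so do the gradient and Hessian of $q\mapsto\log Z_q$.
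\item[\textup{(ii)}] $\Dom$ contains the $\|\cdot\|_\varphi$-ball of radius $1/R$ around $q^*$.
\item[\textup{(iii)}] $\E_P[q-q^*]\ge-3L$ for every $q\in\Dom$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:empirical}
Let $\hE$ be the average over $(d/\alpha)^{O(k)}$ fresh samples. There is $R_k=(d/\alpha)^{O(k)}$ such that the following holds with probability $0.999$. For all $q\in\Dom$, all $r\in\Quad$, and all $p$ of degree at most $k$ with $\int p^2e^q=1$,
\[
|\hE[p^2r]-\E_P[p^2r]|\le\zeta\|r\|_\varphi,\qquad|\hE[p^2r]|\le R_k\|r\|_\varphi,\qquad|\hE p-\E_Pp|\le\zeta .
\]
\end{lemma}

\subsection{Optimization by Cutting Planes}

Our objective is the strongly convex function
\[
F(q)=\E_\varphi q+\lambda\log Z_q+\zeta\|q\|_\varphi^2 .
\]
The first term pushes $q$ down on the data. The second produces the term $D$ in \eqref{eq:master}, which excludes candidates that are much too wide. The third serves only to bound the number of rounds.

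\begin{algorithm}[ht]
\caption{Estimation by low-degree domination.}\label{alg}
\begin{algorithmic}[1]
\State Change coordinates as in Lemma~\ref{lem:precond}, draw the samples of Lemma~\ref{lem:empirical}, and set $\Dom_0=\Dom$.
\For{$t=0,1,2,\dots$}
\State Find $q_t\in\Dom_t$ within distance $\zeta/R_k$ of the minimizer $\bar q_t$ of $F$ on $\Dom_t$.
\State Find $p_t$ of degree at most $k$ that maximizes $\hE[p^2]$ subject to $\int p^2e^{q_t}=1$.
\If{$\hE[p_t^2]\le1+3\xi$} \Return $q=q_t+\log(1+4\xi)$.
\EndIf
\State $\Dom_{t+1}\gets\Dom_t\cap\{q:\hE[p_t^2(1+q_t-q)]\le1+2\xi\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on the events of Lemmas~\ref{lem:precond} and~\ref{lem:empirical}. We choose the exponent in $\zeta$ so that every error of the form $\zeta\,\poly(R)$ below is at most $\xi/2$.

\emph{The cuts keep $q^*$.} Since $1+u\le e^u$,
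\[
\E_P[p_t^2(1+q_t-q^*)]\le\E_P[p_t^2e^{q_t-q^*}]=\int_Sp_t^2e^{q_t}\le1 .
\]
The empirical value is therefore at most $1+\xi$. So every $\Dom_t$ contains the ball of radius $\min(1/R,\xi/R_k)$ around $q^*$.

\emph{Running time.} If round $t$ ends with a cut, every $q\in\Dom_{t+1}$ satisfies $\hE[p_t^2(q-q_t)]>\xi$, so $\|q-q_t\|_\varphi>\xi/R_k$. Hence $\|\bar q_{t+1}-\bar q_t\|_\varphi\ge\xi/(2R_k)$. Because $\bar q_{t+1}\in\Dom_t$, strong convexity gives
\[
F(\bar q_{t+1})-F(\bar q_t)\ge\zeta\,\xi^2/(2R_k)^2 .
\]
As $|F|\le\poly(dR/\alpha)$ on $\Dom$, there are at most $(d/\alpha)^{O(k)}$ rounds. Line 3 is a convex program over a bounded body with an inner ball, so the ellipsoid method solves it in time polynomial in the number of constraints and $dk/\alpha$. Line 4 is an eigenvector computation in dimension $\binom{d+k}{k}\le(d+1)^k$, in the Hermite basis of $\gamma_{q_t}$.

\emph{Correctness.} We check the hypotheses of Theorem~\ref{thm:ident} for the output $q$. Condition (a) follows from $q_t\in\Dom$ and Lemma~\ref{lem:precond}(iii). The stopping rule gives $\E_P[p^2]\le(1+4\xi)\int p^2e^{q_t}$ for all $p$ of degree at most $k$, which is (b).

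For (c), optimality of $\bar q_t$ and $q^*\in\Dom_t$ give $\langle\nabla F(\bar q_t),\bar q_t-q^*\rangle\le0$. By Lemma~\ref{lem:precond}(i), replacing $\bar q_t$ by $q_t$ changes this quantity by at most $\zeta\,\poly(R)$. Moreover
\[
\langle\nabla F(q_t),r\rangle=\E_\varphi r+\lambda\,\E_{\gamma_{q_t}}r+2\zeta\langle q_t,r\rangle_\varphi .
\]
Hence $\E_P[q_t-q^*]+\lambda\E_{\gamma_{q_t}}[q_t-q^*]\le\xi$. Adding $\log(1+4\xi)$ to $q_t$ raises the left side by at most $8\xi$, so (c) holds.

Theorem~\ref{thm:ident} gives $\|\Delta\|\le C\Gamma/(\alpha^3\sqrt k)$. The choice of $k$ and \eqref{eq:tv} finish the proof.
\end{proof}

\subsection{Recovering the Set}

\begin{theorem}\label{thm:set}
On every $(\Gamma,\alpha)$-instance, with the resources and success probability of Theorem~\ref{thm:main}, we can also find a set $\widehat S$ with $\gamma^*(S\triangle\widehat S)\le\eps$.
\end{theorem}

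\begin{proof}
Let $q$ be the output of Algorithm~\ref{alg}, and work in $L^2(\gamma_q)$ with its Hermite basis. The function $f=P/e^q=\one_Se^{-\Delta}$ has coefficients $\E_P[H_V]/Z_q$. Let
\[
\hat f=\sum_{|V|\le k}\frac{\hE[H_V]}{Z_q}\,H_V,\qquad\widehat S=\{\hat f>1/2\}.
\]
Lemma~\ref{lem:empirical} gives $\|\hat f-\Pi_kf\|_{\gamma_q}\le C\zeta$.

Let $g=\one_{S\cap\{\Delta<1\}}$. Both $|f-g|$ and $|\one_S-g|$ are at most $C|e^{-\Delta}-1|$. By \eqref{eq:tv} and Cauchy--Schwarz, their norms in $L^2(\gamma_q)$ are at most $C\|\Delta\|$. We have $\gamma_q\le C\gamma^*$ on $\{\Delta\le1\}$, and the proof of Theorem~\ref{thm:ident} shows that $\kappa\le C$. So $V_{\gamma_q}(g)\le C\Gamma$. By Lemma~\ref{lem:tail} and the triangle inequality,
\[
\gamma_q(S\triangle\widehat S)\le4\|\hat f-\one_S\|_{\gamma_q}^2\le C\big(\zeta^2+\|\Delta\|^2+\Gamma/\sqrt k\big).
\]
Passing to $\gamma^*$ adds at most $\dtv(\gamma_q,\gamma^*)$. The total is $O(\Gamma/(\alpha^3\sqrt k))$, which is at most $\eps$ if the constant in $k$ is large.
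\end{proof}

\section{Lower Bounds for Learning a Truncated Normal}\label{sec:lower}

An SQ algorithm with tolerance $\tau$ submits functions $\phi:\R^d\to[-1,1]$. For each one it receives a number within $\tau$ of $\E_P\phi$, chosen adversarially. Algorithm~\ref{alg} needs only moments of degree at most $2k+2$. Once the data are preconditioned, clipped queries provide these with $(d/\alpha)^{O(k)}$ queries and inverse tolerance.

We say that a procedure \emph{succeeds} if it has error at most $\eps$ with probability at least $2/3$ on every $(\Gamma,\alpha)$-instance with diagonal covariance. In the next two theorems, $c$, $\eps_0$ and $d_0$ are absolute constants.

\begin{theorem}\label{thm:samplelower}
Let $\eps\le\eps_0$, $d\ge4$ and $\ell=\lfloor cK/\log\frac1{\alpha\eps}\rfloor$. Every estimator that succeeds uses at least $c\,\alpha\,((d-1)/\ell)^{\ell/2}$ samples. For $d>\ell^2$ this is $d^{\Omega(\ell)}$.
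\end{theorem}

\begin{theorem}\label{thm:sq}
Let $\eps\le\eps_0$, $k=\lfloor cK\rfloor$ and $d>\max(d_0,k^4)$. Every SQ algorithm that succeeds with tolerance $d^{-k/20}$ makes $2^{\Omega(d^{1/16})}$ queries.
\end{theorem}

\subsection{A Slab with Random Holes}

Write $x=(x_1,y)$ with $y\in\R^n$ and $n=d-1$, and let $\hat y=y/|y|$. Let $\gamma_0=\varphi$ and $\gamma_1\propto e^{-\beta x_1^2}\varphi$, where $\beta=C\eps$ is chosen so that $\dtv(\gamma_0,\gamma_1)>2\eps$. Let $B=\{|x_1|\le a\}$ be the slab with $\gamma_0(B)=3\alpha/2$, so that $\alpha\le a\le3\alpha$. Then $(\gamma_1,B)$ is a $(\Gamma,\alpha)$-instance. Its sample distribution is
\[
P_1\propto\one_B\,(1-w(x_1))\,\gamma_0,\qquad w(x_1)=1-e^{-\beta x_1^2}.
\]
On $B$ we have $|w'|\le C\eps$ and $0\le w\le\delta$, where $\delta:=\beta a^2=\Theta(\alpha^2\eps)$. We will imitate $P_1$ by truncating $\gamma_0$ to the slab with holes of density $w$.

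For identity covariance, take instead $\gamma_1=\N(-\beta e_1,I)$, $w=1-e^{-\beta(x_1+a)}$ and $\delta=2\beta a$. The proofs below then give both theorems with $\alpha^4$ in place of $\alpha^6$.

Fix a degree $\ell\ge1$. Let $G(y)=\langle\mathbf A,\hat y^{\otimes\ell}\rangle$, where the tensor $\mathbf A$ has independent standard Gaussian entries. Thus $\E[G(y)G(y')]=\langle\hat y,\hat y'\rangle^\ell$. Given a function $f:B\to[0,1]$, define the random set
\begin{equation}\label{eq:holes}
S=\{x\in B:\ \Phi(G(y))>f(x)\}.
\end{equation}

\begin{lemma}\label{lem:round}
Let $f$ be a Lipschitz function of $(x_1,\hat y)$, possibly random but independent of $G$. Suppose that $\E f(x)=w(x_1)$ for all $x\in B$, and that
\[
\E\int_B\big(|\nabla f|+2\sqrt\ell\;\Iso(f)\big)\dd\gamma_0\le\Gamma/100 .
\]
Then, with probability at least $0.9$, we have $\gamma_0(S)>\alpha$ and $\Gamma_{\gamma_0}(S)<\Gamma$.
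\end{lemma}

\begin{proof}
The variable $\Phi(G(y))$ is uniform on $[0,1]$, so $\E\gamma_0(B\setminus S)\le\delta\gamma_0(B)$. By Markov's inequality, $\gamma_0(S)\le\alpha$ has probability at most $3\delta\le0.05$.

Let $h_s=\min(1,\max(0,\Phi(G)-f)/s)$. As $s\to0$ we have $\one_Bh_s\to\one_S$. Lower semicontinuity and the product rule give $\Gamma_{\gamma_0}(S)\le0.8+Y$, where $Y=\liminf_{s\to0}\int_B|\nabla h_s|\dd\gamma_0$. Almost everywhere,
\[
|\nabla h_s|\le\frac1s\,\one_{\{f<\Phi(G)<f+s\}}\big(|\nabla f|+\Iso(\Phi(G))\,|\nabla G|\big).
\]
For fixed $y$, the vector $\nabla G(y)$ is independent of $G(y)$, and $\E|\nabla G(y)|^2=\ell(n-1)/|y|^2$. Averaging over $G$ therefore gives
\[
\E_G|\nabla h_s|\le|\nabla f|+\frac{\sqrt{\ell(n-1)}}{|y|}\;\sup_{u\in[f,f+s]\cap[0,1]}\Iso(u).
\]
Under $\gamma_0$, the radius $|y|$ is independent of $(x_1,\hat y)$, and $\E[\sqrt{n-1}/|y|]\le\sqrt{(n-1)/(n-2)}\le2$. By Fatou's lemma, $\E Y\le\Gamma/100$. So $Y<\Gamma/5$ with probability at least $0.95$, and then $\Gamma_{\gamma_0}(S)<\Gamma$.
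\end{proof}

\subsection{The Sample Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:samplelower}]
Take $f=w$. The integral in Lemma~\ref{lem:round} is at most
\[
C\alpha\big(\eps+\sqrt\ell\;\Iso(\delta)\big)\le C\alpha\eps+C\alpha^3\eps\sqrt{\ell\log\tfrac1{\alpha\eps}}\le\Gamma/100 .
\]
So $(\gamma_0,S)$ is a $(\Gamma,\alpha)$-instance with probability at least $0.9$.

Suppose that an estimator succeeds with $N<c\alpha(n/\ell)^{\ell/2}$ samples. To produce $N$ samples from $\gamma_0$ truncated to $S$, draw $x^1,x^2,\dots$ from $\gamma_0$ and keep the first $N$ that lie in $S$. Let $M=\lceil100N/\alpha\rceil$. Given the points, $(G(y^i))_{i\le M}$ is Gaussian with covariance $\Sigma_{il}=\langle\hat y^i,\hat y^l\rangle^\ell$. For $i\ne l$,
\[
\E\,\Sigma_{il}^2=\frac{1\cdot3\cdots(2\ell-1)}{n(n+2)\cdots(n+2\ell-2)}\le(\ell/n)^\ell .
\]
We have $\dtv(\N(0,\Sigma),\N(0,I))\le2\|\Sigma-I\|_F$: this follows from Pinsker's inequality if the norm is at most $1/2$, and is trivial otherwise. Hence we can couple the values $G(y^i)$ with independent standard Gaussians, with failure probability at most $2M(\ell/n)^{\ell/2}\le0.01$.

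With independent values, the kept points are independent samples from $P_1$. Each point is kept with probability at least $\alpha$, so $M$ draws suffice with probability at least $0.99$. The $N$ samples from the random instance are therefore within total variation distance $0.02$ of $P_1^{\otimes N}$.

On $P_1^{\otimes N}$, the output is within $\eps$ of $\gamma_1$ with probability at least $2/3$. It is also within $\eps$ of $\gamma_0$ with probability at least $0.9\cdot\frac23-0.02>\frac13$. These two events are disjoint, a contradiction.
\end{proof}

\subsection{The Statistical Query Lower Bound}

The logarithm in Theorem~\ref{thm:samplelower} comes from $\Iso(\delta)\approx\delta\sqrt{2\log(1/\delta)}$. To avoid it, we concentrate the holes on a region of measure $O(\delta)$ that low-degree polynomials cannot see. The following lemma is proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:gadget}
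Let $0<\delta\le c$ and let $k\ge2\log(1/\delta)$ be an integer. There are $m$ and a Lipschitz function $f_0:\R^m\to[0,1]$ with the following properties under $\varphi$. The projection $\Pi_kf_0$ is a constant $\bar w\ge\delta$, we have $\E|\nabla f_0|\le C\delta\sqrt k$, and $\E\,\Iso(sf_0)\le C\delta$ for every $s\in[0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Let $\mathbf U$ be an $m\times n$ standard Gaussian matrix independent of $G$. Use \eqref{eq:holes} with $\ell=k$ and
\[
f(x)=\frac{w(x_1)}{\bar w}\,f_0(\mathbf U\hat y).
\]
For fixed $y$, the vector $\mathbf U\hat y$ is standard Gaussian and is independent of the restriction of $\mathbf U$ to $y^\perp$. Hence $\E f(x)=w(x_1)$, $\E\,\Iso(f(x))\le C\delta$, and $\E|\nabla f(x)|\le|w'(x_1)|+C\delta\sqrt{k(n-1)}/|y|$. The integral in Lemma~\ref{lem:round} is at most $C\alpha(\eps+\delta\sqrt k)\le\Gamma/100$. So $(\gamma_0,S)$ is an instance with probability at least $0.9$.

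\emph{Each query concentrates.} We use a moment bound in the spirit of Taqqu \cite{Taq77}. For $|\phi|\le1$ let
\[
X_\phi=\int_B\phi\cdot(1-w-\one_S)\dd\gamma_0=\int_B\phi(x)\,F_x\big(G(y),\mathbf U\hat y\big)\dd\gamma_0(x),
\]
where $F_x(g,u)=\one\{\Phi(g)\le w(x_1)f_0(u)/\bar w\}-w(x_1)$. Let $\widetilde T_\sigma$ apply $T_{\sigma^k}$ to $g$ and $T_\sigma$ to $u$. The average of $F_x$ over $g$ is a multiple of $f_0-\bar w$, which has no Hermite terms of degree at most $k$. Therefore $\|\widetilde T_\sigma F_x\|_{L^2}\le\sigma^k$ for $0\le\sigma\le1$.

Let $j=\lfloor n^{1/16}\rfloor$ and $s=2jn^{-1/4}$. Expand $\E X_\phi^{2j}$ as an integral over points $x^1,\dots,x^{2j}$, and put $\rho_{il}=\langle\hat y^i,\hat y^l\rangle$. Outside a set of measure $4j^2e^{-\sqrt n/2}$, we have $|\rho_{il}|\le n^{-1/4}$ for all $i\ne l$. Fix such points.

The two matrices with unit diagonal and off-diagonal entries $\rho_{il}/s$ and $(\rho_{il}/s)^k$ are diagonally dominant, so they are correlation matrices. Consequently the vectors $(G(y^i),\mathbf U\hat y^i)$ have the joint law of
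\[
\big(s^{k/2}g_i+\sqrt{1-s^k}\,g_i',\ \ s^{1/2}u_i+\sqrt{1-s}\,u_i'\big).
\]
Here each $(g_i,u_i)$ is standard Gaussian, and the primed variables are standard Gaussians independent of each other and of the rest. Average over the primed variables, and then use H\"older's inequality and Fact~\ref{f:hyper}:
\[
\Big|\E\prod_{i}F_{x^i}\big(G(y^i),\mathbf U\hat y^i\big)\Big|
\le\prod_i\|\widetilde T_{\sqrt s}F_{x^i}\|_{L^{2j}}
\le\prod_i\|\widetilde T_{\sqrt{2js}}F_{x^i}\|_{L^2}\le(4n^{-1/8})^{jk}.
\]
Since $k\le n^{1/4}$ and $n$ is large, the exceptional set contributes no more than this. By Markov's inequality,
\[
\Pr\big[|X_\phi|>\tau'\big]\le2\cdot4^{-j},\qquad\tau'=2(4n^{-1/8})^{k/2}.
\]

\emph{Conclusion.} Suppose that an algorithm succeeds with at most $2^j$ queries. Run it with the answers $\E_{P_1}\phi$. Its queries are then independent of $S$. With probability at least $0.99$, we have $|X_\phi|\le\tau'$ for all of them and for $\phi=1$. If also $\gamma_0(S)>\alpha$, then
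\[
\big|\E_{\gamma_0}[\phi\mid S]-\E_{P_1}\phi\big|=\frac{|X_\phi-X_1\E_{P_1}\phi|}{\gamma_0(S)}\le\frac{2\tau'}{\alpha}\le\tfrac12d^{-k/20},
\]
so every answer is valid for $(\gamma_0,S)$. The output is thus within $\eps$ of $\gamma_0$ with probability at least $0.9\cdot\frac23-0.01>\frac13$. It is within $\eps$ of $\gamma_1$ with probability at least $2/3$, a contradiction.
\end{proof}

\section{Identifiability with Fewer Samples}\label{sec:samples}

In this section we show that the exponent in Theorem~\ref{thm:samplelower} is attained if computation is unrestricted.

\begin{theorem}\label{thm:sampleupper}
There are $\ell=O(K/\log\frac1{\alpha\eps})$ and a number $M'=M'(\Gamma,\alpha,\eps)$ with the following property. In every dimension $d$, some estimator uses $M'd^{\ell}$ samples and has error at most $\eps$ with probability at least $99\%$ on every $(\Gamma,\alpha)$-instance.
\end{theorem}

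The estimator does not learn $S$. It only finds a region that contains most of the data and lies almost entirely inside $S$. Let $\mathcal T_{M}$ be the family of Boolean combinations of at most $M$ sets $\{p>0\}$ with $\deg p\le\ell$. This family is affine invariant and has VC dimension $O_{M,\ell}(d^\ell)$. The key lemma says that it contains such a region.

\begin{lemma}\label{lem:pure}
Given $\Gamma$, $\ell\ge1$, $\delta\in(0,1/4]$ and $\theta>0$, there is $M$ with the following property. For every $d$ and every $S\subseteq\R^d$ with $\Gamma_\varphi(S)\le\Gamma$, some $U\in\mathcal T_M$ satisfies
\[
\varphi(U\setminus S)\le\delta\,\varphi(U)+\theta,
\qquad
\varphi(S\setminus U)\le\frac{12\,\Gamma}{\delta\sqrt{\ell\log(1/\delta)}}+\theta .
\]
\end{lemma}

Its proof uses the following regularity lemma, a variant of results in \cite{DS14,HMP24}. We prove the form that we need in Appendix~\ref{app:reg}.

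\begin{lemma}\label{lem:reg}
Let $S_n\subseteq\R^{d_n}$ satisfy $\Gamma_\varphi(S_n)\le\Gamma$, and let $\eta>0$. After passing to a subsequence, there are integers $k_1,\dots,k_m\ge1$, a polynomial $p$ on $\R^m$, and maps $G_n:\R^{d_n}\to\R^m$ whose $i$-th coordinate is a polynomial of degree $k_i$, such that:
\begin{itemize}
\item[\textup{(i)}] $\|\one_{S_n}-p(G_n)\|_\varphi\le\eta$;
\item[\textup{(ii)}] for $\rho$-correlated standard Gaussians $x,x'$, the pair $(G_n(x),G_n(x'))$ converges in law to $(g,g')$, where the $(g_i,g_i')$ are independent pairs of standard Gaussians with correlations $\rho^{k_i}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pure}]
If the lemma fails, then for each $n$ some set $S_n$ has no suitable $U\in\mathcal T_n$. Apply Lemma~\ref{lem:reg} with $\eta^2=c\,\delta\min(\theta,1)$, and let $F=\one\{p>1/2\}$. Then $F(G_n)\ne\one_{S_n}$ with probability at most $4\eta^2$. The discontinuities of $F$ form a null set.

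Let $t=1/(\ell\log(1/\delta))$ and $\rho=e^{-t}$. By Lemma~\ref{lem:tail} and convergence in law,
\begin{equation}\label{eq:aniso}
\sum_V\big(1-\rho^{\sum_ik_iV_i}\big)\widehat F(V)^2=\tfrac12\Pr[F(g)\ne F(g')]\le\Gamma\sqrt t+4\eta^2 .
\end{equation}
Split $g=(u,v)$, where $u$ consists of the coordinates with $k_i\le\ell$. The left side of \eqref{eq:aniso} can only decrease if we replace $k_i$ by $0$ on $u$ and by $\ell$ on $v$. It then equals $\E_u\langle F_u,F_u-T_{\rho^\ell}F_u\rangle$, where $F_u=F(u,\cdot)$.

Let $w(u)=1-\E_vF_u$ and $b(u)=\min(w(u),1-w(u))$. Fact~\ref{f:hyper}, applied to $F_u$ or to $1-F_u$, gives
\[
\langle F_u,F_u-T_{\rho^\ell}F_u\rangle\ge b-b^{1+\beta},\qquad\beta=\tanh(t\ell/2)\ge\frac1{3\log(1/\delta)} .
\]
The function $b-b^{1+\beta}$ is concave. It is at least $b/4$ for $b\le\delta$, and at $b=1/2$ it is at least $\beta/4\ge\delta/12$. So it is at least $\min(b,\delta)/12$ on $[0,1/2]$, and
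\[
\E_u\min(b,\delta)\le12\big(\Gamma\sqrt t+4\eta^2\big).
\]
Let $W=\{u:w(u)<\delta\}$. Outside $W$ we have $1-w\le\min(b,\delta)/\delta$. Hence
\[
\Pr[u\in W,\,F=0]\le\delta\Pr[u\in W],\qquad\Pr[u\notin W,\,F=1]\le12\big(\Gamma\sqrt t+4\eta^2\big)/\delta .
\]
Approximate $W$ to Gaussian measure $\eta^2$ by a finite union of boxes $W'$. Let $U_n$ be the set of $x$ for which the $u$-part of $G_n(x)$ lies in $W'$. All the $U_n$ belong to $\mathcal T_M$ for one fixed $M$. By convergence in law, for large $n$ the set $U_n$ satisfies both required inequalities for $S_n$, with additive error at most $C\eta^2/\delta\le\theta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampleupper}]
Let $\delta=c\lambda\eps$, $\theta=\alpha\delta$ and $\ell=\lceil C\Gamma^2/(\alpha^2\delta^2\log(1/\delta))\rceil\ge2$. By Lemma~\ref{lem:pure} and affine invariance, some $U^*\in\mathcal T_M$ satisfies $P(U^*)\ge0.95$ and $\gamma^*(U^*\setminus S)\le\delta\gamma^*(U^*)+\alpha\delta$. The latter implies $\gamma^*(U^*\setminus S)\le3\delta\alpha^*$. So
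\begin{equation}\label{eq:inside}
\Big|P(A)-\int_Ae^{q^*}\Big|\le3\delta\qquad\text{for all Borel }A\subseteq U^*.
\end{equation}
By the Vapnik--Chervonenkis theorem, with $O_{M,\ell}(d^\ell/\delta^2)$ samples the empirical measure $\widehat P$ is within $\delta$ of $P$ on all of $\mathcal T_{2M+1}$, with probability at least $99\%$. The estimator finds $q\in\Quad$ and $U\in\mathcal T_M$ such that
\[
\widehat P(U)\ge0.9,\qquad\Big|\widehat P(A\cap U)-\int_{A\cap U}e^q\Big|\le4\delta\quad\text{for all }A\in\mathcal T_{M+1},
\]
and outputs $\gamma_q$. By \eqref{eq:inside}, the pair $(q^*,U^*)$ is feasible.

Let $(q,U)$ be any feasible pair. Taking $A=U^*\cap\{\Delta>0\}$ and $A=U^*\cap\{\Delta\le0\}$ gives
\[
\E_P\big[|e^\Delta-1|\one_{U\cap U^*}\big]\le\int_{U\cap U^*}|e^q-e^{q^*}|\le16\delta .
\]
Since $P(U\cap U^*)\ge0.8$, Markov's inequality shows that $|e^\Delta-1|\le64\delta$ with $P$-probability at least $1/2$. On that event $|\Delta|\le128\delta$. By \eqref{eq:anti}, $\|\Delta\|\le32\delta/\lambda$, and \eqref{eq:tv} completes the proof.
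\end{proof}

\section{Samples vs Time}

The hard instance of Theorem~\ref{thm:sq} shows why the two exponents differ. Nearly all of its holes lie in a union of spherical cones, and the number of cones does not depend on $d$. An estimator with unlimited time can search for these cones and discard them, while moments of degree below $k$ do not reveal them. To defeat every estimator, the holes must be spread evenly, and this costs an extra factor $\sqrt{\log(1/\delta)}$ in surface area.

Three points remain open. First, when $\alpha$ is small and $\eps>\log^{-5}(e/\alpha)$, the exponent of our algorithm exceeds the lower bound by a factor of at most $O(\log^{10}(e/\alpha))$. Second, the number $M'$ in Theorem~\ref{thm:sampleupper} comes from a compactness argument, and we give no bound on it. Third, outside the SQ model our lower bound on time is the one implied by Theorem~\ref{thm:samplelower}. A general algorithm could therefore still save a factor of $\log\frac1{\alpha\eps}$ over the exponent $K$, though no more.

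\begin{thebibliography}{DKPZ24}

\bibitem[ADG17]{ADG17} L.~Ambrosio, S.~Di Marino, and N.~Gigli. Perimeter as relaxed Minkowski content in metric measure spaces. \emph{Nonlinear Analysis}, 153:78--88, 2017.

\bibitem[CW01]{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Mathematical Research Letters}, 8(3):233--248, 2001.

\bibitem[DGTZ18]{DGTZ18} C.~Daskalakis, T.~Gouleakis, C.~Tzamos, and M.~Zampetakis. Efficient statistics, in high dimensions, from truncated samples. In \emph{FOCS}, 2018.

\bibitem[DIKM26]{DIKM26} I.~Diakonikolas, G.~Iakovidis, D.~M. Kane, and M.~Ma. Gaussian partitioning for reliable learning of multi-index models. arXiv:2611.05264, 2026.

\bibitem[DKK+16]{DKK16} I.~Diakonikolas, G.~Kamath, D.~M. Kane, J.~Li, A.~Moitra, and A.~Stewart. Robust estimators in high dimensions without the computational intractability. In \emph{FOCS}, 2016.

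\bibitem[DKPZ24]{DKPZ24} I.~Diakonikolas, D.~M. Kane, T.~Pittas, and N.~Zarifis. Statistical query lower bounds for learning truncated Gaussians. In \emph{COLT}, 2024. arXiv:2403.02300.

\bibitem[DKS17]{DKS17} I.~Diakonikolas, D.~M. Kane, and A.~Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In \emph{FOCS}, 2017.

\bibitem[DS14]{DS14} A.~De and R.~A. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. In \emph{STOC}, 2014. arXiv:1311.7178.

\bibitem[HMP24]{HMP24} R.~Herry, D.~Malicet, and G.~Poly. Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749, 2024.

\bibitem[Kan11]{Kan11} D.~M. Kane. The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. \emph{Computational Complexity}, 20(2):389--412, 2011.

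\bibitem[Kel60]{Kel60} J.~E. Kelley. The cutting-plane method for solving convex programs. \emph{Journal of the SIAM}, 8(4):703--712, 1960.

\bibitem[KOS08]{KOS08} A.~R. Klivans, R.~O'Donnell, and R.~A. Servedio. Learning geometric concepts via Gaussian surface area. In \emph{FOCS}, 2008.

\bibitem[KTZ19]{KTZ19} V.~Kontonis, C.~Tzamos, and M.~Zampetakis. Efficient truncated statistics with unknown truncation. In \emph{FOCS}, 2019. arXiv:1908.01034.

\bibitem[Led94]{Led94} M.~Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. \emph{Bulletin des Sciences Math\'ematiques}, 118(6):485--510, 1994.

\bibitem[LMZ24]{LMZ24} J.~H. Lee, A.~Mehrotra, and M.~Zampetakis. Efficient statistics with unknown truncation, polynomial time algorithms, beyond Gaussians. In \emph{FOCS}, 2024. arXiv:2410.01656.

\bibitem[LMZ26a]{LMZ26a} J.~H. Lee, A.~Mehrotra, and M.~Zampetakis. Smoothed analysis of learning from positive samples. In \emph{STOC}, 2026. arXiv:2504.10428.

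\bibitem[LMZ26b]{LMZ26b} J.~H. Lee, A.~Mehrotra, and M.~Zampetakis. A note on non-negative $L_1$-approximating polynomials. arXiv:2605.08072, 2026.

\bibitem[LSSW26]{LSSW26} H.~Liu, D.~N. Sridharan, D.~Steurer, and M.~Wiedmer. Fast algorithms for learning a Gaussian under halfspace truncation with optimal sample complexity. arXiv:2606.27298, 2026.

\bibitem[Naz03]{Naz03} F.~Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, pages 169--187. Springer, 2003.

\bibitem[NP05]{NP05} D.~Nualart and G.~Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Annals of Probability}, 33(1):177--193, 2005.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[Pis86]{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, pages 167--241. Springer, 1986.

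\bibitem[PSW26]{PSW26} L.~Pesenti, L.~Slot, and M.~Wiedmer. Agnostic learning in (almost) optimal time via Gaussian surface area. arXiv:2603.06027, 2026.

\bibitem[PT05]{PT05} G.~Peccati and C.~A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}, pages 247--262. Springer, 2005.

\bibitem[Taq77]{Taq77} M.~S. Taqqu. Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 40:203--238, 1977.

\bibitem[VW26]{VW26} A.~V\'ari-Kakas and M.~Wiedmer. A general approach to polynomial-time truncated learning via low-degree moments. arXiv:2612.08812, 2026.

\end{thebibliography}

\appendix

\section{Additional Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
We may take $\gamma=\varphi$. Let $x,z$ be independent standard Gaussians and $x_\vartheta=x\cos\vartheta+z\sin\vartheta$. The derivative of $x_\vartheta$ in $\vartheta$ is a standard Gaussian independent of $x_\vartheta$. Integrating along the arc gives
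\[
\E|g(x_\vartheta)-g(x)|\le\vartheta\sqrt{2/\pi}\;V_\varphi(g),
\]
first for Lipschitz $g$ and then, by approximation, in general. Choose $\vartheta\in[0,\pi/2]$ with $\cos\vartheta=e^{-t}$. Since $\cos\vartheta\le e^{-\vartheta^2/2}$, we have $\vartheta\le\sqrt{2t}$. The first claim follows from
\[
\langle g,g-T_{e^{-t}}g\rangle=\tfrac12\E(g(x_\vartheta)-g(x))^2\le\tfrac b2\,\E|g(x_\vartheta)-g(x)| .
\]
For $t=1/k$ the left side is at least $(1-1/e)\|g-\Pi_kg\|^2$. As $(1-1/e)\sqrt\pi>1$, the second claim follows.
\end{proof}

The $j$-th Wiener chaos is the span of the $H_V$ with $|V|=j$. Its elements are written $I_j(a)$ for symmetric tensors $a$ of order $j$, and $\E[I_j(a)I_j(b)]=j!\langle a,b\rangle$. The component of $I_r(a)I_{j-r}(b)$ in the $j$-th chaos is $I_j$ of the symmetrization of $a\otimes b$. For $1\le r<j$, let $a^{(r)}$ be the matrix obtained by grouping the first $r$ indices of $a$ against the others.

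\begin{fact}[\cite{NP05,PT05}]\label{f:clt}
If $\E I_j(a_n)^2\to1$ and $\|(a_n^{(r)})^Ta_n^{(r)}\|_F\to0$ for all $1\le r<j$, then $I_j(a_n)$ converges in law to $\N(0,1)$. Suppose further that each coordinate of a sequence of random vectors lies in a chaos of fixed order and converges in law to a Gaussian, and that the covariance matrices converge. Then the vectors converge in law to the Gaussian with the limiting covariance.
\end{fact}

\section{Missing Proofs of Section~\ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Lemma~\ref{lem:precond}]
If $\Sigma$ has eigenvalues $v_i$, then
\[
\KL(\varphi\|\N(\mu,\Sigma))=\tfrac12\mu^T\Sigma^{-1}\mu+\tfrac12\sum_i(1/v_i-1+\log v_i).
\]
All the terms are nonnegative, so
\begin{equation}\label{eq:kl}
\KL(\varphi\|\N(\mu,\Sigma))\le2L\quad\Longrightarrow\quad|\mu|,\ \|\Sigma\|,\ \|\Sigma^{-1}\|\le\alpha^{-O(1)}.
\end{equation}
Let $\gamma_P$ be the Gaussian with the mean and covariance of $P$. Since $\log(\gamma_P/\gamma^*)\in\Quad$,
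\begin{equation}\label{eq:klP}
\KL(\gamma_P\|\gamma^*)=\KL(P\|\gamma^*)-\KL(P\|\gamma_P)\le\log(1/\alpha^*).
\end{equation}
So \eqref{eq:kl} applies to $\gamma^*$ in the coordinates where $\gamma_P$ is standard. There, $P\le\gamma^*/\alpha$ has fourth moments at most $\poly(d/\alpha)$. By Chebyshev's inequality, $\poly(d/(\alpha\zeta))$ samples estimate its mean and covariance to Euclidean and Frobenius error $c\zeta$. Whitening with these estimates gives the required coordinates. In them, the parameters of $\gamma^*$ and $\|q^*\|_\varphi$ are still at most $\poly(d/\alpha)$.

(i) For $q\in\Dom$,
\[
0\le\KL(\varphi\|\gamma_q)=\E_\varphi\log\varphi-\E_\varphi q+\log Z_q\le1+\log Z_q\le2L .
\]
So $Z_q\ge1/e$, and \eqref{eq:kl} bounds the parameters of $\gamma_q$ and hence $\|q\|_\varphi$. The gradient and Hessian of $\log Z_q$ are means and covariances of quadratics under $\gamma_q$, so they are bounded as well. The set $\Dom$ is closed and convex because $q\mapsto Z_q$ is convex and lower semicontinuous.

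(ii) Inequality \eqref{eq:klP} says that $\E_{\gamma_P}q^*\ge\E_{\gamma_P}\log\gamma_P$. Replacing $\gamma_P$ by $\varphi$ changes each side by at most $\zeta\,\poly(d/\alpha)\le1/4$. So $q^*$ satisfies the second constraint of $\Dom$ with slack $1/2$. If $\|r\|_\varphi\le1/R$ and $R$ is large enough, then \eqref{eq:tv} gives $Z_{q^*+r}=\E_{\gamma^*}[e^r]/\alpha^*\le2/\alpha$.

(iii) For $q\in\Dom$,
\[
\E_P[q-q^*]\ge\E_\varphi[q-q^*]-1\ge\KL(\varphi\|\gamma^*)+\log\alpha^*-2\ge-3L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:empirical}]
Let $m=2k+2$. Mehler's formula gives, for $0<\rho<1$,
\[
\sum_{|V|\le m}H_V(x)^2\le\rho^{-m}(1-\rho^2)^{-d/2}\exp\Big(\frac{\rho|x|^2}{1+\rho}\Big).
\]
Let $\gamma,\gamma'$ be any two Gaussians among $\varphi$ and the $\gamma_q$ with $q\in\Dom$, and let $H_V$ be the Hermite basis of $\gamma$. By Lemma~\ref{lem:precond}(i), a choice $\rho=1/\poly(dR)$ gives $\E_{\gamma'}\sum_{|V|\le m}H_V^2\le(d/\alpha)^{O(k)}$. By Cauchy--Schwarz, $\|f\|_{\gamma'}\le(d/\alpha)^{O(k)}\|f\|_\gamma$ whenever $\deg f\le m$.

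For $p$ as in the lemma we have $\|p\|_{\gamma_q}^2=1/Z_q\le e$. Hence $\|p\|_\varphi\le(d/\alpha)^{O(k)}$. H\"older's inequality and Fact~\ref{f:hyper} then give $\|p^2r\|_\varphi\le(d/\alpha)^{O(k)}\|r\|_\varphi$. Since $P\le\gamma^*/\alpha$, a bound of the same form holds for $|\E_P[p^2r]|$.

Finally, take $\gamma=\varphi$ and $\gamma'=\gamma^*$. With $N$ samples,
\[
\E\sum_{|V|\le m}(\hE H_V-\E_PH_V)^2\le(d/\alpha)^{O(k)}/N .
\]
So, with probability $0.999$, we have $|\hE f-\E_Pf|\le(d/\alpha)^{O(k)}N^{-1/2}\|f\|_\varphi$ for all $f$ of degree at most $m$. As $1/\zeta\le(d/\alpha)^{O(k)}$, a suitable $N=(d/\alpha)^{O(k)}$ proves the lemma.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
We first match moments approximately and then correct the error, following the pattern of \cite{DKS17,DKPZ24}.

Let $t=7\sqrt k$, $\pi_0=1-\Phi(t)\le e^{-t^2/2}$ and $m=\lceil2\delta/\pi_0\rceil$. Then $2\delta\le m\pi_0\le3\delta$. Let $\chi:\R\to[0,1]$ be $0$ below $t-1/t$, be $1$ above $t$, and be linear in between. A standard Gaussian exceeds $t-1/t$ with probability at most $C\pi_0$. Define
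\[
g(u)=1-\prod_{i=1}^m(1-\chi(u_i)).
\]
Then $\E g\ge1-e^{-2\delta}\ge3\delta/2$, $\Pr[g\ne0]\le C\delta$, and $\E|\nabla g|\le Cm\pi_0t\le C\delta\sqrt k$.

Let $r=\Pi_kg-\E g$. By the product structure and Fact~\ref{f:hyper},
\begin{align*}
2^{-k}\|r\|_\varphi^2&\le\langle g,T_{1/2}g\rangle-(\E g)^2
=\langle1-\chi,T_{1/2}(1-\chi)\rangle^m-(1-\E\chi)^{2m}\\
&\le m\langle\chi,T_{1/2}\chi\rangle\le m(C\pi_0)^{4/3}\le\pi_0^{1/3}.
\end{align*}
By the choice of $t$, it follows that $(2e)^k\|r\|_\varphi\le\eta$, where $\eta:=e^{-k}\le\delta^2$.

Consider the functional $p\mapsto\langle T_2r,p\rangle$ on polynomials of degree at most $k$. By Fact~\ref{f:hyper} it is bounded by $2^k\|r\|_\varphi\,e^k\|p\|_{L^1}\le\eta\|p\|_{L^1}$. The Hahn--Banach theorem provides $h_0$ with $|h_0|\le\eta$ and $\Pi_kh_0=T_2r$. The function $h=T_{1/2}h_0$ satisfies $\Pi_kh=r$ and $|h|\le\eta$. Differentiating the Gaussian kernel also gives $|\nabla h|\le\eta$. Set
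\[
f_0=\frac{g-h+\eta}{1+2\eta}.
\]
This function takes values in $[0,1]$, and $\Pi_kf_0=(\E g+\eta)/(1+2\eta)\ge\delta$. The gradient bound follows from those for $g$ and $h$. Where $g=0$ we have $f_0\le2\eta$, so $\E\,\Iso(sf_0)\le\Pr[g\ne0]+\Iso(2\eta)\le C\delta$.
\end{proof}

\section{Missing Proofs of Section~\ref{sec:samples}}\label{app:reg}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fix a free ultrafilter $\omega$ on the positive integers. Let $\mathcal W_j$ be the ultraproduct of the $j$-th Wiener chaoses of the spaces $\R^{d_n}$. Its elements are $L^2$-bounded sequences, with inner product $\lim_\omega\E[a_nb_n]$, modulo sequences of norm zero. It is a Hilbert space. Put $\mathcal W_{\le j}=\bigoplus_{i\le j}\mathcal W_i$. By Fact~\ref{f:hyper}, pointwise multiplication is a bounded bilinear map $\mathcal W_{\le i}\times\mathcal W_{\le j}\to\mathcal W_{\le i+j}$.

For $j\ge1$, let $\mathcal R_j$ be the subspace of $\mathcal W_j$ orthogonal to all products $ab$ with $a\in\mathcal W_r$, $b\in\mathcal W_{j-r}$ and $1\le r<j$. Let $\mathcal A$ be the algebra generated by the constants and all the $\mathcal R_j$.

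We claim that $\mathcal A\cap\mathcal W_{\le j}$ is dense in $\mathcal W_{\le j}$, and argue by induction on $j$. The case $j=0$ is trivial. The space $\mathcal W_j$ is the closed span of $\mathcal R_j$ and of the top components of the products $ab$ above. Such a component differs from $ab$ by an element of $\mathcal W_{\le j-1}$. By induction and continuity of multiplication, both $ab$ and this element lie in the closure of $\mathcal A\cap\mathcal W_{\le j}$. This proves the claim.

By Lemma~\ref{lem:tail}, there is $j$ with $\|\one_{S_n}-\Pi_j\one_{S_n}\|_\varphi\le\eta/3$ for all $n$. By the claim, the sequence $(\Pi_j\one_{S_n})_n$ is within $\eta/3$ of $p(G^1,\dots,G^m)$ for some polynomial $p$ and some $G^i\in\mathcal R_{k_i}$. After a linear change of variables inside each $\mathcal R_j$, the $G^i$ are orthonormal. Choose nonzero representatives $G^i_n=I_{k_i}(a_{n,i})$.

For $1\le r<k_i$, the top singular vectors of $a_{n,i}^{(r)}$ can be taken to be symmetric tensors. They define elements of $\mathcal W_r$ and $\mathcal W_{k_i-r}$, and $G^i$ is orthogonal to their product. Hence $\lim_\omega\|a^{(r)}_{n,i}\|_{\mathrm{op}}=0$.

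Only finitely many limits along $\omega$ are now involved: these operator norms, the inner products of the $G_n^i$, and the approximation error. Pass to a subsequence along which they are ordinary limits. After dropping finitely many terms, (i) holds with $G_n=(G^1_n,\dots,G^m_n)$.

Every matrix satisfies $\|X^TX\|_F\le\|X\|_{\mathrm{op}}\|X\|_F$. So Fact~\ref{f:clt} shows that each $G_n^i$ converges in law to $\N(0,1)$. Write $x'=\rho x+\sqrt{1-\rho^2}\,z$ with $z$ an independent standard Gaussian. Both $G^i_n(x)$ and $G^i_n(x')$ lie in the $k_i$-th chaos of $(x,z)$, and $\E[G_n^i(x)G_n^l(x')]\to\rho^{k_i}\one_{\{i=l\}}$. The second part of Fact~\ref{f:clt} gives (ii).
\end{proof}

\end{document}
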